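\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Levi problem for $q$-holomorphic functions]
      {Counterexamples to the Levi problem\\ for $q$-holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 For $1\leq q\leq n-3$, we construct bounded $q$-pseudoconvex domains in $\C^n$ that are not
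 $q$-holomorphically convex in the sense of Basener.
 They are complements of polyhedral sets in a ball, and they are not even convex with respect to smooth
 $q$-plurisubharmonic functions.
 When $n\leq 2q+2$, they fail to be $(n{-}3)$-holomorphically convex.
 The obstruction is a covering theorem for superlevel sets, which comes from Morse theory and the
 Hopf trace formula.
\end{abstract}

\maketitle

An open subset of $\C^n$ is holomorphically convex if and only if it is pseudoconvex.
This is the solution of the Levi problem, due to Oka, Bremermann, and Norguet.
Pseudoconvexity is the first of a sequence of successively weaker conditions, called $q$-pseudoconvexity for
$q=0,\dotsc,n{-}1$.
These are defined for every open set.
When the boundary is smooth, they say that its Levi form has at most $q$ negative eigenvalues.

Basener~\cite{Ba76} found a class of functions adapted to these conditions.
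A complex-valued function $f$ of class $C^2$ is \demph{$q$-holomorphic} if
\begin{equation}\label{Eq:qhol}
   \dbar f\wedge(\partial\dbar f)^q\ =\ 0\,.
\end{equation}
An open set $\Omega$ is \demph{$q$-holomorphically convex} if, for each compact $K\subset\Omega$, the hull
\[
   \{x\in\Omega \,\mid\, |f(x)|\leq \max\nolimits_K|f|
        \mbox{ for all $q$-holomorphic $f$ on }\Omega\}
\]
is compact.
For smoothly bounded sets, Basener showed that $q$-holomorphic convexity implies $q$-pseudoconvexity, and that
strict $q$-pseudoconvexity implies $q$-holomorphic convexity locally.
The corresponding Levi problem asks whether every $q$-pseudoconvex open set is $q$-holomorphically convex.
The case $q=0$ is the classical one.
Ioni\c{t}\u{a} and Preda~\cite{IP}, whose indices exceed ours by one, proved that every open subset of $\C^n$ is
$(n{-}1)$-holomorphically convex.
They also proved that a smoothly bounded strictly $q$-pseudoconvex set is $(q{+}1)$-holomorphically convex, and that
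it is $q$-holomorphically convex under an additional hypothesis.
To our knowledge, the problem has not been decided for any $q$ with $0<q<n{-}1$.

We show that the answer is negative whenever $1\leq q\leq n{-}3$.
More precisely, let $t=t(n,q)$ be the least positive integer such that
\begin{equation}\label{Eq:t}
   tq+\min\{t,q{+}1\}\ \geq\ n\,.
\end{equation}
We construct a bounded $q$-pseudoconvex domain in $\C^n$ that is not $r$-holomorphically convex for any
$r\leq n{-}t{-}1$.
This range includes $r=q$ when $q\leq n{-}3$, and it reaches $r=n{-}3$ when $n\leq 2q{+}2$.
Thus the theorem of Ioni\c{t}\u{a} and Preda on $(q{+}1)$-holomorphic convexity does not extend to all
$q$-pseudoconvex domains, even if $q{+}1$ is replaced by $q$ plus any constant.
Our domains do not have smooth boundary.
We do not decide the problem for smoothly bounded domains, nor for $q=n{-}2$.

We use only that $|f|^2$ is a $C^2$ function with many nonnegative Levi eigenvalues.
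It is well known that such functions restrict homology~\cite{AF59,So62}, and Gromov~\cite[\S$\frac12$]{Gr91} explained
the same principle for partial convexity in $\R^n$.
Unions of linear subspaces are the standard way to violate these restrictions, as in the work of
Hartshorne~\cite{Ha62} on complete intersections and of Diederich and Forn{\ae}ss~\cite{DF85} on smoothing.
Adiprasito and Babaee~\cite{AB19} used polyhedral sets with a failure of higher convexity to obstruct the
approximation of currents.
A union of subspaces does not suffice for our purpose, since a function may be singular along just one of them.
We therefore attach families of parallel subspaces to the facets of a polytope, so that a function which is singular
on the polytope needs several of these families at once.

Section~\ref{S:one} collects definitions and three standard lemmas.
The covering theorem, which is purely topological, is proved in Section~\ref{S:two}.
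In Section~\ref{S:three} we build the domains and prove the results described above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{S:one}

We recall $q$-pseudoconvexity, the Morse theory of functions with positive Levi eigenvalues, and a form of the
method of acyclic carriers.
Chains, homology, and cohomology have coefficients in $\Q$.
Subspaces of $\C^n$ and their dimensions are complex unless we say otherwise.
We write $d(x,A)$ for the Euclidean distance from a point $x$ to a set $A$.

\subsection{Partial pseudoconvexity}
The \demph{Levi form} of a real $C^2$ function $u$ is the Hermitian form
$\eta\mapsto\sum u_{z_j\overline{z}_k}\eta_j\overline{\eta}_k$.
Following Hunt and Murray~\cite{HM78}, an upper semicontinuous function $v$ on an open set $\Omega\subset\C^n$ is
\demph{$q$-plurisubharmonic} if it has the following property.
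For every affine subspace $L$ of dimension $q{+}1$, every closed ball $\Delta$ of $L$ contained in $\Omega$, and every
function $h$ that is pluriharmonic near $\Delta$, if $v\leq h$ on $\partial\Delta$, then $v\leq h$ on $\Delta$.
A $C^2$ function is $q$-plurisubharmonic if and only if its Levi form has at least $n{-}q$ nonnegative eigenvalues
at every point~\cite{HM78}.

The set $\Omega$ is \demph{$q$-pseudoconvex} if $-\log d(\,\cdot\,,\partial\Omega)$ is $q$-plurisubharmonic on
$\Omega$~\cite{Sl86}.
It is equivalent to require a $q$-plurisubharmonic exhaustion function, or the continuity principle for
$(q{+}1)$-dimensional polydiscs.
For these equivalences and for the case of smooth boundary, see~\cite[\S3]{PS22}.

The next lemma is known~\cite{Ba76,HM78}.

\begin{lemma}\label{L:modulus}
 If $f$ is $r$-holomorphic, then the Levi form of $|f|^2$ has at least $n{-}r$ nonnegative eigenvalues at every
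 point.
\end{lemma}

\begin{proof}
 The conclusion holds on a closed set, and this set contains the interior of $\{\dbar f=0\}$.
 It is therefore enough to consider a point where $\dbar f\neq 0$.
 Choose a basis $\omega_1=\dbar f,\omega_2,\dotsc,\omega_n$ of the $(0,1)$-forms at that point and write
 $\partial\dbar f=\sum\alpha_k\wedge\omega_k$.
 By~\eqref{Eq:qhol}, the product of any $r$ of the $(1,0)$-forms $\alpha_2,\dotsc,\alpha_n$ vanishes, so their span
 has dimension at most $r{-}1$.
 Hence the vectors $\eta$ that satisfy
 \[
    \omega_1(\overline{\eta})\ =\ 0\qquad\mbox{and}\qquad
    \sum_{k\geq 2}\omega_k(\overline{\eta})\,\alpha_k\ =\ 0
 \]
 form a subspace of dimension at least $n{-}r$.
 On this subspace $\dbar f(\overline{\eta})$ and $\partial\dbar f(\eta,\overline{\eta})$ vanish, and so the Levi form
 of $|f|^2$ equals $|\partial f(\eta)|^2\geq 0$.
\end{proof}

\subsection{Morse theory}
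We need a relative version of the argument of Andreotti and Frankel~\cite{AF59}.
Statements of this kind go back to Andreotti and Narasimhan~\cite{AN62} for Runge pairs and to
Sorani~\cite{So62} for $q$-complete manifolds.

\begin{lemma}\label{L:Morse}
 Let $A\subset\C^n$ be open, and let $\varphi\colon A\to[0,\infty)$ be a proper $C^2$ function whose Levi form has at
 least $s$ positive eigenvalues at every point.
 If $\psi$ is a smooth plurisubharmonic function on $A$, then
 \[
    H_i(A\,,\,A\cap\{\psi<1\})\ =\ 0\qquad\mbox{for}\quad i>2n-s\,.
 \]
 In particular, taking $\psi=1$, we have $H_i(A)=0$ for $i>2n-s$.
\end{lemma}

\begin{proof}
 Let $\gamma$ be a relative $i$-cycle.
 Choose $a\geq0$ and $a'<1$ such that $\varphi\leq a$ and $\psi\leq a'$ on the support of $\partial\gamma$.
 Let $\chi$ be a smooth, convex, nondecreasing function that vanishes on $(-\infty,a']$ and has $\chi(1)>a+3$.
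 The function $\varphi+\chi\circ\psi$ is proper, and its Levi form has at least $s$ positive eigenvalues.
 Approximating it in the strong $C^2$ topology gives a smooth Morse function $\rho$ with the same two properties
 that differs from it by less than $1$.
 Let $b\in(a{+}1,a{+}2)$ be a regular value of $\rho$.
 Then $\{\rho\leq b\}$ contains the support of $\partial\gamma$ and is contained in $\{\psi<1\}$.

 Every critical point of $\rho$ has index at most $2n{-}s$.
 Indeed, let $W$ be an $s$-dimensional subspace on which the Levi form is positive definite.
 A real subspace of real dimension greater than $2n{-}s$ meets $W$ in real dimension greater than $s$, and so it
 contains a complex line of $W$.
 The real Hessian cannot be negative definite on that line.
 By Morse theory~\cite{Mi63}, $H_i(A,\{\rho\leq b\})=0$ for $i>2n{-}s$, and so the class of $\gamma$ vanishes.
\end{proof}

\subsection{Carriers}
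Write $S_*(X)$ for the singular chain complex of a space $X$.
Let $\calN$ be a finite simplicial complex whose vertices are ordered.
Its simplicial chain complex $C_*(\calN)$ is a subcomplex of $S_*(\calN)$ with the same homology.

\begin{lemma}\label{L:carrier}
 Let $M$ be a chain complex and $M'$ a subcomplex.
 For each simplex $\tau$ of $\calN$, let $M_\tau$ be a subcomplex of $M$ such that $M_\sigma\subset M_\tau$ whenever
 $\sigma$ is a face of $\tau$, and such that
 \[
    H_{\dim\tau}(M_\tau\,,\,M_\tau\cap M')\ =\ 0\,.
 \]
 Then every chain map $\alpha\colon C_*(\calN)\to M$ with $\alpha(\tau)\in M_\tau$ for all $\tau$ is chain homotopic
 to a chain map $\beta$ with $\beta(\tau)\in M_\tau\cap M'$ for all $\tau$.
\end{lemma}

\begin{proof}
 By induction on $\dim\tau$, we define $\beta(\tau)\in M_\tau\cap M'$ and $h(\tau)\in M_\tau$ so that
 $\partial\beta=\beta\partial$ and $\partial h+h\partial=\beta-\alpha$.
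 The chain $\gamma:=\alpha(\tau)+h(\partial\tau)$ lies in $M_\tau$, and its boundary is $\beta(\partial\tau)$, which
 lies in $M_\tau\cap M'$.
 By hypothesis, we may write $\gamma=\beta(\tau)-\partial h(\tau)$ for some $\beta(\tau)\in M_\tau\cap M'$ and
 $h(\tau)\in M_\tau$.
 Both identities then hold on $\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Anchored sets}\label{S:two}

Let $B\subset\C^n$ be an open ball centered at the origin and let $S$ be its boundary sphere.

\begin{definition}
 A subset $X\subset\overline{B}$ is \demph{$k$-anchored} if, for every compact convex set $D\subset\C^n$, including
 the empty set,
 \[
    H_j\bigl(X\sm D\,,\,(X\sm D)\cap S\bigr)\ =\ 0\qquad\mbox{for}\quad 0\leq j<k\,.
 \]
\end{definition}

For $k=1$, this says that any point of $X$ outside of $D$ may be joined to $S$ by a path in $X$ that avoids $D$.
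A $1$-anchored set $X$ therefore lies in the closed convex hull of $X\cap S$.
For larger $k$ these paths exist in families, at least homologically.
This gives a much stronger conclusion, in the spirit of Lebesgue's covering theorem.

\begin{theorem}\label{T:cover}
 Let $k\geq2$ and let $X\subset\overline{B}$ be $k$-anchored.
 Suppose that $X\cap S$ is covered by open subsets $V_1,\dotsc,V_N$ of $S$, any $k$ of which have empty
 intersection.
 Then
 \[
    X\ \subset\ \conv(\overline{V_1})\cup\dotsb\cup\conv(\overline{V_N})\,.
 \]
\end{theorem}

\begin{proof}
 Set $D_j:=\conv(\overline{V_j})$, and suppose that some point $y\in X$ lies in no $D_j$.
 Let $\calN$ be the simplicial complex whose simplices are the nonempty subsets of $\{1,\dotsc,N\}$ having at most
 $k{-}1$ elements.
 It has dimension at most $k{-}2$.
 We will construct a chain map of $C_*(\calN)$ to itself whose Lefschetz number is both $1$ and $0$.

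 For a simplex $\tau$, set $D_\tau:=\bigcap_{j\in\tau}D_j$, and let $\calN_\tau$ be the subcomplex consisting of the
 simplices that do not contain $\tau$.
 Both $X\sm D_\tau$ and $\calN_\tau$ increase with $\tau$.
 A partition of unity subordinate to the $V_j$ gives a continuous map $p\colon X\cap S\to\calN$ whose $j$th
 barycentric coordinate vanishes outside of $V_j$.
 A point of $X\cap S$ that is not in $D_\tau$ lies outside of $V_j$ for some $j\in\tau$, and so
 \begin{equation}\label{Eq:star}
    p\bigl((X\sm D_\tau)\cap S\bigr)\ \subset\ \calN_\tau\,.
 \end{equation}

 Let $\alpha\colon C_*(\calN)\to S_*(X)$ be the chain map that sends each vertex to $y$ and vanishes in positive
 degrees.
 As $X$ is $k$-anchored, Lemma~\ref{L:carrier} applies with $M'=S_*(X\cap S)$ and $M_\tau=S_*(X\sm D_\tau)$.
 We obtain a chain map $\beta\colon C_*(\calN)\to S_*(X\cap S)$ that is homotopic to $\alpha$ in $S_*(X)$, with
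 $\beta(\tau)$ supported in $(X\sm D_\tau)\cap S$.

 For $i\leq k{-}2$ we have $H_{i+1}(X,X\cap S)=0$, so that $H_i(X\cap S)\to H_i(X)$ is injective.
 Comparing $\beta$ with $\alpha$, we see that $\beta$ induces zero on homology in positive degrees, and that it sends
 all vertices to one and the same class in $H_0(X\cap S)$, whose augmentation is $1$.
 Consequently, the endomorphism of $H_*(\calN)$ induced by $p_\#\circ\beta$ has trace $1$ in degree zero and vanishes
 in all other degrees.
 Its Lefschetz number is $1$.

 By~\eqref{Eq:star}, we have $p_\#\beta(\tau)\in S_*(\calN_\tau)$.
 Apply Lemma~\ref{L:carrier} a second time, now with $M=S_*(\calN)$, $M'=C_*(\calN)$, and $M_\tau=S_*(\calN_\tau)$.
 Its hypothesis holds because $M_\tau\cap M'=C_*(\calN_\tau)$.
 Thus $p_\#\circ\beta$ is homotopic to a chain map $\beta'\colon C_*(\calN)\to C_*(\calN)$ with
 $\beta'(\tau)\in C_*(\calN_\tau)$.
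 Since $\tau$ is not a simplex of $\calN_\tau$, the map $\beta'$ has trace zero in every degree.
 By the Hopf trace formula its Lefschetz number is $0$, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements of fenced polytopes}\label{S:three}

Fix $1\leq q\leq n{-}2$ and set $m:=n{-}q{-}1$.
Let $\Pi\subset\C^n$ be a linear subspace of dimension $m$.
Let $P\subset\Pi$ be a compact convex polytope of real dimension $2m$ that has the origin in its relative interior,
and let $F_1,\dotsc,F_N$ be its facets.

\begin{definition}\label{D:fence}
 Suppose that $\Lambda_1,\dotsc,\Lambda_N$ are $m$-dimensional linear subspaces of $\C^n$ such that
 \[
    \Lambda_j\cap F_j\ =\ \emptyset\qquad\mbox{and}\qquad \Pi+\Lambda_j\ \neq\ \C^n
 \]
 for every $j$.
 The sets $E_j:=F_j+\Lambda_j$ are \demph{walls}, and $E:=P\cup E_1\cup\dotsb\cup E_N$ is a
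 \demph{fenced polytope}.
 It has \demph{order $t$} if any $t$ of the subspaces $\Lambda_j$ have intersection $\{0\}$.
\end{definition}

By the first condition, each wall is a closed convex set that does not contain the origin.
By the second, $E$ lies in the zero set of a product $g$ of nonzero linear forms.
If $E$ has order $t$, then any $t$ walls have bounded intersection, because a linear form that vanishes on
$\Lambda_j$ is bounded on $E_j$.

\begin{example}\label{Ex:C4}
 Let $n=4$ and $q=1$, with coordinates $(z_1,z_2,w_1,w_2)$ and $\Pi=\{w_1=w_2=0\}$.
 Set $\zeta:=e^{2\pi i/5}$ and $\ell_j:=\zeta^jz_1+\zeta^{2j}z_2$ for $j=1,\dotsc,5$.
 The five inequalities $\re\ell_j\leq1$ define a simplex $P$ in $\Pi$.
 Together with the planes $\Lambda_j=\{\ell_j=0,\ w_2=\zeta^jw_1\}$, it gives a fenced polytope of order $2$.
\end{example}

\begin{lemma}\label{L:exist}
 If $t$ satisfies~\eqref{Eq:t}, then there is a fenced polytope of order $t$.
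\end{lemma}

\begin{proof}
 For each $j$, choose a linear form $\lambda_{j,0}$ in the $(q{+}1)$-dimensional space of forms that vanish on $\Pi$,
 together with $q$ arbitrary linear forms $\lambda_{j,1},\dotsc,\lambda_{j,q}$.
 Let $\Lambda_j$ be the common kernel of these $q{+}1$ forms.
 We require that they be independent for each $j$, and that the forms belonging to any $t$ of the indices $j$ span the
 dual of $\C^n$.
 Each of these finitely many requirements defines a Zariski open subset of the vector space of all choices.
 Each of these subsets is nonempty.
 For the spanning requirement this follows from~\eqref{Eq:t}, as $t$ forms $\lambda_{j,0}$ can span a space of
 dimension $\min\{t,q{+}1\}$ and the other $tq$ forms are unrestricted.
 Thus a dense set of choices meets all of the requirements.

 For each facet $F_j$ there is a linear form whose real part equals $1$ on $F_j$.
 By density, we may take $\lambda_{j,1}$ so close to this form that it has no zero on $F_j$.
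 Then $\Lambda_j\cap F_j=\emptyset$, and $\Pi+\Lambda_j$ lies in the kernel of $\lambda_{j,0}\neq0$.
\end{proof}

\begin{proposition}\label{P:pseudoconvex}
 Let $E$ be a fenced polytope and let $B'$ be an open ball.
 Then $\Omega:=B'\sm E$ is connected and $q$-pseudoconvex.
\end{proposition}

\begin{proof}
 The set $\Omega$ is connected, as it contains the connected dense subset $B'\sm\{g=0\}$.

 Every point $y\notin\Omega$ lies on an affine subspace $\Lambda$ of dimension $m$ such that a neighborhood of $y$ in
 $\Lambda$ is disjoint from $\Omega$.
 If $y\notin B'$, take $\Lambda$ inside a complex hyperplane that misses $B'$.
 If $y\in E_j$, take $\Lambda=y+\Lambda_j$.
 Otherwise $y$ lies in the relative interior of $P$, and we take $\Lambda=\Pi$.

 Set $v:=-\log d(\,\cdot\,,\partial\Omega)$.
 Let $x\in\Omega$, let $y$ be a point of $\C^n\sm\Omega$ nearest to $x$, and choose $\Lambda$ as above.
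 Then $y$ is the orthogonal projection of $x$ to $\Lambda$, and points near $x$ project to points outside of $\Omega$.
 Therefore
 \begin{equation}\label{Eq:support}
    v\ \geq\ -\log d(\,\cdot\,,\Lambda)\quad\mbox{near $x$,\quad with equality at $x$.}
 \end{equation}
 On the $(m{+}1)$-dimensional affine span of $x$ and $\Lambda$, the distance to $\Lambda$ is the modulus of a complex
 affine function.
 As $(m{+}1)+(q{+}1)=n{+}1$, this span meets any affine subspace $L$ of dimension $q{+}1$ through $x$ in at least a
 line through $x$.
 The right side of~\eqref{Eq:support} is harmonic on that line near $x$.

 Now let $\Delta\subset L\cap\Omega$ be a closed ball in an affine subspace $L$ of dimension $q{+}1$, and let $h$ be
 pluriharmonic near $\Delta$ with $v\leq h$ on $\partial\Delta$.
 If $v>h$ somewhere in $\Delta$, then for small $\epsilon>0$ the function $v-h+\epsilon|z|^2$ attains its maximum over
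 $\Delta$ at an interior point $x$.
 On the line found above, the strictly subharmonic function $-\log d(\,\cdot\,,\Lambda)-h+\epsilon|z|^2$ then has a
 local maximum at $x$, which is impossible.
 Thus $v$ is $q$-plurisubharmonic.
\end{proof}

It remains to connect Theorem~\ref{T:cover} with Levi forms.
The functions that concern us may grow arbitrarily fast along $E$, and their superlevel sets may be very irregular
near $E$.
Because $E$ lies in a complex hypersurface, we can discard that hypersurface and still control homology.
This is the content of the next lemma, which is proved at the end of the section.

\begin{lemma}\label{L:technical}
 Let $g$ be a nonzero polynomial and let $B'$ be an open ball containing $\overline{B}$.
 Let $u$ be a real $C^2$ function on $B'\sm\{g=0\}$ whose Levi form has at least $k{+}1$ nonnegative eigenvalues at
 every point.
 Then, for every $c\in\R$, the set
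 \[
    X\ :=\ \{x\in\overline{B}\,\mid\, g(x)\neq0\ \mbox{and}\ u(x)>c\}
 \]
 is $k$-anchored.
\end{lemma}

Our counterexamples follow.

\begin{theorem}\label{T:main}
 Let $1\leq q\leq n{-}2$ and let $t=t(n,q)$.
 There are a bounded $q$-pseudoconvex domain $\Omega\subset\C^n$, a compact set $K\subset\Omega$, and a neighborhood
 $U$ of a boundary point of $\Omega$ such that
 \begin{equation}\label{Eq:bound}
    \sup_{U\cap\Omega}u\ \leq\ \max_K u
 \end{equation}
 for every $C^2$ function $u$ on $\Omega$ whose Levi form has at least $t{+}1$ nonnegative eigenvalues at every point.
 This domain is not $r$-holomorphically convex for any $r\leq n{-}t{-}1$.
 In particular, if $q\leq n{-}3$, then it is not $q$-holomorphically convex.
\end{theorem}

\begin{remark}
 When $n\leq(q{+}1)^2$, we have $t=\lceil n/(q{+}1)\rceil$.
 If in addition $q{+}1$ divides $n$, then the number $t{+}1$ in Theorem~\ref{T:main} cannot be lowered.
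 Indeed, by Bungart's approximation theorem~\cite{Bu90}, a $q$-pseudoconvex open set has an exhaustion function that is
 locally a maximum of finitely many smooth functions with at least $n{-}q$ positive Levi eigenvalues.
 The smoothing theorem of Diederich and Forn{\ae}ss~\cite{DF85} then gives a smooth exhaustion function with at least
 $\lfloor n/(q{+}1)\rfloor$ positive Levi eigenvalues, and an exhaustion function violates~\eqref{Eq:bound}.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 Note that $t\geq2$, since $q{+}1<n$.
 By Lemma~\ref{L:exist}, there is a fenced polytope $E$ of order $t$.
 Take the ball $B$ so large that it contains $P$ and every intersection of $t$ walls.
 Let $B'$ be an open ball containing $\overline{B}$, and set $\Omega:=B'\sm E$.
 By Proposition~\ref{P:pseudoconvex}, this is a bounded $q$-pseudoconvex domain.
 The origin is a boundary point of $\Omega$, as it lies in the nowhere dense set $E$.

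 No point of the sphere $S=\partial B$ lies on $t$ walls.
 By compactness, there is an $\epsilon>0$ such that any $t$ of the sets
 \[
    V_j\ :=\ \{x\in S\,\mid\, d(x,E_j)<\epsilon\}
 \]
 have empty intersection.
 We may also assume that $\epsilon<d(0,E_j)$ for all $j$.
 Define
 \[
    K\ :=\ S\sm(V_1\cup\dotsb\cup V_N)\qquad\mbox{and}\qquad
    U\ :=\ \{x\in B\,\mid\, d(x,E_j)>\epsilon\ \mbox{for all}\ j\}\,.
 \]
 Then $K$ is a compact subset of $\Omega$ and $U$ is a neighborhood of the origin.
 As $E_j$ is convex, every point of $\conv(\overline{V_j})$ is within distance $\epsilon$ of $E_j$.
 Hence $U$ is disjoint from each $\conv(\overline{V_j})$.

 Let $u$ be as in the statement, and let $c$ be any real number with $u\leq c$ on $K$.
 Since $E\subset\{g=0\}$, Lemma~\ref{L:technical} applies with $k=t$, and the resulting set $X$ is $t$-anchored.
 It does not meet $K$, so $X\cap S$ is covered by the $V_j$.
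 By Theorem~\ref{T:cover}, $X$ does not meet $U$.
 This means that $u\leq c$ on $U\sm\{g=0\}$, and by continuity $u\leq c$ on $U\cap\Omega$.
 This proves~\eqref{Eq:bound}.

 Let $f$ be $r$-holomorphic on $\Omega$, where $r\leq n{-}t{-}1$.
 By Lemma~\ref{L:modulus}, we may take $u=|f|^2$ in~\eqref{Eq:bound}.
 The hull of $K$ with respect to $r$-holomorphic functions therefore contains $U\cap\Omega$.
 It accumulates at the origin, and so it is not a compact subset of $\Omega$.

 Finally, suppose that $q\leq n{-}3$, so that $m\geq2$.
 If $m\geq q{+}1$, then $mq+(q{+}1)\geq m+q+1=n$.
 If $m<q{+}1$, then $mq+m\geq 2q+m\geq n$.
 In either case $m$ satisfies~\eqref{Eq:t}.
 Thus $t\leq m$, which says that $q\leq n{-}t{-}1$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:technical}$]
 Let $D$ be a compact convex set and let $0\leq j<k$.
 Let $\gamma\neq0$ be a relative $j$-cycle of the pair $(X\sm D,(X\sm D)\cap S)$, and let $C$ be its support.
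 We will enclose $C$ in a compact subset of $X\sm D$ whose relative cohomology vanishes.

 There is a smooth convex function $\theta$ on $\C^n$ that is negative on $D$ and positive on $C$.
 If $D$ is empty, take $\theta=1$, and otherwise mollify $d(\,\cdot\,,D)$ and subtract a suitable constant.
 For $\mu>0$ the function $\psi:=|g|^2e^{\mu\theta}$ is smooth and plurisubharmonic, as its logarithm is
 plurisubharmonic.
 Since $g$ has no zero on $C$, we may take $\mu$ so large that $\psi<1$ on $D$ and $\psi\geq1$ on $C$.
 Let $c'>c$ be the minimum of $u$ on $C$, and set
 \[
    Y\ :=\ \{x\in\overline{B}\,\mid\,\psi(x)\geq1\ \mbox{and}\ u(x)\geq c'\}\,.
 \]
 The condition $\psi\geq1$ keeps $Y$ away from $\{g=0\}$.
 Thus $Y$ is compact, and $C\subset Y\subset X\sm D$.

 The complement $B\sm Y$ is the union of the two open sets
 \[
    A\ :=\ \{x\in B\,\mid\, g(x)\neq0\ \mbox{and}\ u(x)<c'\}
    \qquad\mbox{and}\qquad
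    G\ :=\ \{x\in B\,\mid\,\psi(x)<1\}\,.
 \]
 Let $R$ be the radius of $B$.
 The function
 \[
    \frac{1}{c'-u}\ +\ \frac{1}{|g|^2}\ +\ \frac{1}{R^2-|z|^2}
 \]
 is positive and proper on $A$.
 Its first term is a convex increasing function of $u$, its second is plurisubharmonic, and its third is strictly
 plurisubharmonic.
 Its Levi form therefore has at least $k{+}1$ positive eigenvalues.
 By excision and Lemma~\ref{L:Morse},
 \[
    H_i(A\cup G\,,\,G)\ \cong\ H_i(A\,,\,A\cap G)\ =\ 0\qquad\mbox{for}\quad i\geq 2n-k\,.
 \]
 The function $(1-\psi)^{-1}+(R^2-|z|^2)^{-1}$ is positive, proper, and strictly plurisubharmonic on $G$, so the same
 lemma gives $H_i(G)=0$ for $i>n$.
 As $k{+}1\leq n$, we have $2n{-}k>n$, and we conclude that
 \begin{equation}\label{Eq:vanish}
    H_i(B\sm Y)\ =\ 0\qquad\mbox{for}\quad i\geq 2n-k\,.
 \end{equation}

 Write $\check{H}^*$ for \v{C}ech cohomology.
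 Excision for compact pairs and Alexander duality in $\C^n=\R^{2n}$~\cite[Ch.~6]{Sp66} give
 \[
    \check{H}^j(Y,Y\cap S)\ \cong\ \check{H}^j(Y\cup S,S)\ \cong\ H_{2n-j}(B,B\sm Y)\,.
 \]
 Since $B$ is contractible, the last group injects into $H_{2n-j-1}(B\sm Y)$.
 That group vanishes by~\eqref{Eq:vanish}, as $j<k$.

 The set $X\sm D$ is open in $\overline{B}$.
 It is thus a manifold with boundary $(X\sm D)\cap S$, and the singular and \v{C}ech cohomologies of this pair agree.
 Restriction from $H^j(X\sm D,(X\sm D)\cap S)$ to the singular cohomology of $(Y,Y\cap S)$ therefore factors through
 $\check{H}^j(Y,Y\cap S)=0$.
 As $\gamma$ is a relative cycle of $(Y,Y\cap S)$, every class in $H^j(X\sm D,(X\sm D)\cap S)$ vanishes on $\gamma$.
 Our coefficients form a field, so the homology class of $\gamma$ is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
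\end{document}
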